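\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\fee}{\varphi}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\Hstar}{\mathbb H^*}
\newcommand{\herm}[2]{\langle #1,#2\rangle}
\newcommand{\hK}{hyperK\"ahler }
\newcommand{\qK}{quaternionic K\"ahler }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{HyperK\"ahler cones with $S^1$--symmetry:\\ a short proof of Haydys' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Haydys rebuilds a \hK cone with a triholomorphic circle action from its
reduction at a nonzero level, and determines which data arise in this way. We give a short
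proof. The metric, the complex structures and the symplectic forms are all pulled back from
one quaternionic Hermitian vector bundle by one linear map. The curvature condition and the
\hK potential then follow by differentiating a single 1--form. The only theorem of \hK
geometry that we use is Hitchin's integrability lemma.
\end{abstract}

\section{Introduction}

Let $V$ be a Euclidean space with orthogonal complex structures $I_1$, $I_2$ and
$I_3=I_1I_2=-I_2I_1$. We regard $V$ as a left $\HH$--module and put
\[
\om_l=g(\cdot,I_l\cdot),\qquad \om=\om_1i+\om_2j+\om_3k,\qquad
\herm{\cdot}{\cdot}=g+\om .
\]
In an orthonormal quaternionic basis $\herm ab=\sum a_s\bar b_s$, so that
\begin{equation}\label{Eq_Herm}
\herm{pa}{qb}=p\herm ab\bar q,\qquad \herm ba=\overline{\herm ab}\qquad (p,q\in\HH).
\end{equation}
We call this a \textit{Hermitian structure} on $V$. It is determined by $\om$, because the
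$\om_l$ are nondegenerate and
\begin{equation}\label{Eq_Determined}
\om_1(\cdot,I_2\cdot)=\om_3\ \text{ (and cyclically)},\qquad g=\om_1(I_1\cdot,\cdot).
\end{equation}
A manifold with a Hermitian structure on its tangent bundle is \hK if the $I_l$ are
parallel. By Hitchin's lemma \cite[Lemma~6.8]{Hitchin:87} this holds exactly when $d\om=0$.
A \textit{\hK potential} is a function $\rho$ with $i\partial_l\bar\partial_l\rho=\om_l$
for $l=1,2,3$; recall that $i\partial_l\bar\partial_l\rho=-\frac12\,d(I_l^*d\rho)$.

An action $q\mapsto L_q$ of $\Hstar$ on a \hK manifold is \textit{permuting} if
\begin{equation}\label{Eq_Permuting}
L_q^*\herm\cdot\cdot=q\herm\cdot\cdot\bar q
\end{equation}
and each $\alpha\in\HH=\mathrm{Lie}(\Hstar)$ generates the vector field $\alpha Y_0$, where
$Y_0$ generates the dilations. We write $Y_l=I_lY_0$.\footnote{In \cite{Haydys} the
dilations are only required to scale $g$. They then scale $\om$ as well: from
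$\imath_{Y_0}\om_1=-\imath_{Y_2}\om_3$ we get
$\mathcal L_{Y_0}\om_1=-\mathcal L_{Y_2}\om_3=2\om_1$, and cyclically.}
Such actions appear on the cones that Swann \cite{Swann} attaches to \qK manifolds.

Suppose that a triholomorphic circle action commutes with a permuting action on $M$. The
reduction $\tilde M$ at a nonzero level carries a circle action which fixes $I_1$ and
rotates $I_2$ and $I_3$. Haydys \cite[Theorem~2.3]{Haydys} showed how to go back from
$\tilde M$ to $M$. He computes the metric and the 2--forms block by block, checks that they
descend to a circle quotient, and studies closedness one bidegree at a time. Positivity is
proved separately. A second proof, valid in any signature, is due to Alekseevsky, Cort\'es
and Mohaupt \cite[Theorem~2]{ACM}. They start from primitives of the 2--forms, split off the
quaternionic span of the rotating field, which they assume to be nowhere null, and verify the
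quaternionic relations with $8\times8$ matrices. Cort\'es and Hasegawa \cite{CH} construct
the complex structures without a metric and compute their Lie derivatives and Nijenhuis
tensors. The associated \qK manifold has also been obtained by twistor methods
\cite{Hitchin:13}, as a twist \cite{MS}, and from structure equations \cite{DV}.

Here we prove Haydys' result, stated as Theorem~\ref{Thm_Main}, from the following
observation. The restriction $E$ of $TM$ to the level set can be written down in terms of
the reduced data, and so can the differential $\Phi$ of the action map. We take $E$ and
$\Phi$ as the definition of the structure. Positivity and the quaternionic relations then
hold by construction, and invariance under the circle follows from (\ref{Eq_Determined}). No
frame or splitting of $T\tilde M$ is chosen, so zeros of the rotating field need no
attention. What remains to be computed is the kernel of $\Phi$ (Lemma~\ref{Lem_Kernel}) and
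one exterior derivative (Lemma~\ref{Lem_Derivative}).

Two ingredients come from the papers above. The map $\Phi$ is suggested by the formula for
the differential of the action in \cite{Haydys}, and the sum of squares used there for
positivity is essentially $|\Phi|^2$. The idea of obtaining closedness from a primitive is
taken from \cite{ACM}. Up to signs, the components of our $\frac12\sigma$ are their forms
$\theta^P_a$, and $\frac12\Im\Sigma$ is their primitive.

\section{Cones with $S^1$--symmetry}

We keep the notation of \cite{Haydys}. The triholomorphic circle is $S^1_0$, with generator
$K_0$, and $S^1_r=\{e^{it}\}\subset\Hstar$. The Lie algebra of a circle is identified with
$\RR$, and pull--backs along projections are suppressed. For $\HH$--valued 1--forms,
$(\zeta\odot\zeta')(a,b)$ and $(\zeta\wedge\zeta')(a,b)$ mean
$\zeta(a)\zeta'(b)+\zeta(b)\zeta'(a)$ and $\zeta(a)\zeta'(b)-\zeta(b)\zeta'(a)$
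respectively.

\subsection{Structure along the level set}\label{Sec_Level}

Let $M$ be a connected \hK manifold with a permuting action of $\Hstar$ and a nontrivial
isometric triholomorphic action of $S^1_0$ that commutes with it. The form
$\lambda=\frac12\imath_{Y_0}\om$ is $S^1_0$--invariant and satisfies $d\lambda=\om$ and
$L_q^*\lambda=q\lambda\bar q$. By Cartan's formula, the functions
\[
\mu=\lambda(K_0)=\tfrac12\,\om(Y_0,K_0),\qquad \rho=\lambda_1(Y_1)=-\tfrac12|Y_1|^2
\]
are momentum maps: $d\mu=-\imath_{K_0}\om$ and $d\rho=-\imath_{Y_1}\om_1$. Moreover
$\mu\circ L_q=q\mu\bar q$, and this property fixes the additive constant in $\mu$.

Put $P=\mu^{-1}(-i)$.\footnote{The level is called $i$ in \cite{Haydys}. With the convention
$d\mu=-\imath_{K_0}\om$, it is the level $-i$ that gives the signs in the formulae of that
paper. Reversing the orientation of $S^1_0$ exchanges the two.}
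By the formula for $\mu$, the field $K_0$ has no zeros on $P$. Since
$d\mu=\Im\herm\cdot{K_0}$, the set $P$ is a submanifold and
\begin{equation}\label{Eq_Split}
TM|_P=(\HH K_0)^\perp\oplus\HH K_0,\qquad TP=(\HH K_0)^\perp\oplus\RR K_0 .
\end{equation}
As in \cite{Haydys}, assume that $S^1_0$ acts freely on $P$ (but see
Remark~\ref{Rem_General}), and let $\pi\colon P\to\tilde M$ be the quotient. The Hermitian
structure of $(\HH K_0)^\perp\cong\pi^*T\tilde M$ descends to a structure
$\tilde g+\tilde\om$ on $\tilde M$. It is \hK because $\pi^*\tilde\om=\om|_P$ is closed.
This is the \hK reduction of \cite{HKLR}. With $v=|K_0|^{-2}$, the form
$\xi=v\,g(K_0,\cdot)$ is a connection on $P$.

The circle $S^1_r$ preserves $P$ and induces an isometric action on $\tilde M$. Denote its
generator by $K_r$, the horizontal lift of $K_r$ by $\hat K_r$, and put $w=|K_r|^2$. The
function $\rho|_P$ descends to a function $\tilde\rho$, and
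\begin{equation}\label{Eq_Rotating}
L_z^*\tilde\om=z\tilde\om\bar z\quad(z\in S^1_r),\qquad
d\tilde\rho=-\imath_{K_r}\tilde\om_1 .
\end{equation}
On $P$ we have $g(K_0,Y_1)=\om_1(K_0,Y_0)=-2\mu_1=2$, that is, $\xi(Y_1)=2v$. Together with
$|Y_1|^2=-2\tilde\rho$ this gives
\begin{equation}\label{Eq_vY}
v=-\frac{w+2\tilde\rho}{4},\qquad Y_1=\hat K_r+2vK_0 .
\end{equation}
Finally, the map $f\colon\Hstar\times P\to M$, $f(x,p)=L_xp$, has the differential
$f_*(h,u)=(L_x)_*(x^{-1}hY_0+u)$. So (\ref{Eq_Permuting}) and (\ref{Eq_Herm}) yield
\begin{equation}\label{Eq_df}
\herm{f_*(h,u)}{f_*(h',u')}=\herm{hY_0+xu}{h'Y_0+xu'} .
\end{equation}

\subsection{The metric}\label{Sec_Metric}

We now forget $M$ and start from the following \textit{data}:
\begin{itemize}
\item a \hK manifold $\tilde M$ with an isometric action of $S^1_r$, generated by $K_r$, and
a function $\tilde\rho$, such that (\ref{Eq_Rotating}) holds;
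\item a principal $S^1_0$--bundle $\pi\colon P\to\tilde M$ with a connection $\xi$, whose
curvature we denote by $F_\xi=d\xi$.
\end{itemize}
Put $w=|K_r|^2$, define $v$ and $Y_1$ by (\ref{Eq_vY}), and assume that $v>0$.

Guided by (\ref{Eq_Split}), form the orthogonal sum of Hermitian bundles over $P$
\[
E=\pi^*T\tilde M\oplus\HH K_0,\qquad |K_0|^2=v^{-1},
\]
where $\HH K_0$ is the trivial quaternionic line bundle with basis $K_0$. We regard $TP$ as
the subbundle $\pi^*T\tilde M\oplus\RR K_0$ by means of $u\mapsto\pi_*u+\xi(u)K_0$. Let
$Y_0=-iY_1\in\Gamma(E)$ and, guided by (\ref{Eq_df}), define
\begin{equation}\label{Eq_Phi}
\Phi\colon T_{(x,p)}(\Hstar\times P)\to E_p,\qquad \Phi(h,u)=hY_0+xu .
\end{equation}

\begin{lem}\label{Lem_Kernel}
The map $\Phi$ is onto, and its kernel is spanned by $\chi=(xi,-Y_1)$.
\end{lem}

\begin{proof}
Write $h=xqi$ with $q\in\HH$. Then $x^{-1}\Phi(h,u)=qY_1+u$. Modulo $TP$ this equals
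$2v(\Im q)K_0$, and $E=TP\oplus(\Im\HH)K_0$. As $v\ne0$ and $u\in TP$ is arbitrary, $\Phi$ is
onto. It vanishes exactly when $q$ is real and $u=-qY_1$.
\end{proof}

Let $G$ and $\fee$ be the real and imaginary parts of $\herm{\Phi\,\cdot}{\Phi\,\cdot}$. To
write them out, put $\eta=\imath_{K_r}\tilde g+\imath_{K_r}\tilde\om$ and
\[
\nu=|Y_0|^2=4v+w=-2\tilde\rho,\qquad \sigma=\herm{Y_0}{\cdot}|_{TP}=-i(2\xi+\eta).
\]
By (\ref{Eq_Herm}),
\begin{equation}\label{Eq_Expand}
\herm{\Phi(h,u)}{\Phi(h',u')}
=\nu h\bar h'+h\,\sigma(u')\,\bar x+x\,\bar\sigma(u)\,\bar h'+x\herm u{u'}\bar x .
\end{equation}
On $TP$ we have $\herm\cdot\cdot=\tilde g+v^{-1}\xi^2+\tilde\om$. Hence
\begin{align}
G&=(4v+w)\Re dx\otimes d\bar x-\Re\bigl(\bar x\,dx\,i\odot(2\xi+\eta)\bigr)
   +|x|^2(\tilde g+v^{-1}\xi^2),\label{Eq_G}\\
\fee&=\frac{4v+w}2\,dx\wedge d\bar x-\Im\bigl(dx\,i\wedge(2\xi+\eta)\,\bar x\bigr)
   +x\tilde\om\bar x .\label{Eq_fee}
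\end{align}
These are exactly the tensors in Haydys' theorem.

\subsection{The symplectic forms}

Since $I_1^*d\tilde\rho=\imath_{K_r}\tilde g$, the closed real 2--form
\[
D=F_\xi+\tfrac12\,d(\imath_{K_r}\tilde g)+\tilde\om_1
\]
on $\tilde M$ equals $F_\xi-i\partial_1\bar\partial_1\tilde\rho+\tilde\om_1$. Let $Z=(x,0)$
be the radial vector field on $\Hstar\times P$, and put
\[
\Sigma=\herm{\Phi Z}{\Phi\,\cdot}=\nu x\,d\bar x+x\sigma\bar x .
\]

\begin{lem}\label{Lem_Derivative}
We have $\Re\Sigma=\frac12\,d(\nu|x|^2)$ and $\fee=\frac12\,d\Sigma+xi\bar x\,D$.
\end{lem}

\begin{proof}
By (\ref{Eq_Rotating}), $\Re\sigma=\imath_{K_r}\tilde\om_1=-d\tilde\rho$ and
$d(\imath_{K_r}\tilde\om)=[i,\tilde\om]=2i\tilde\om+2\tilde\om_1$. Therefore
\begin{equation}\label{Eq_sigma}
d\nu=\sigma+\bar\sigma,\qquad d\sigma=2\tilde\om-2iD .
\end{equation}
The first of these gives the formula for $\Re\Sigma$. Using both,
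\begin{align*}
d\Sigma&=\nu\,dx\wedge d\bar x+dx\wedge\sigma\bar x+x(d\nu-\sigma)\wedge d\bar x
          +x\,d\sigma\,\bar x\\
&=\bigl(\nu\,dx\wedge d\bar x+dx\wedge\sigma\bar x+x\bar\sigma\wedge d\bar x
          +2x\tilde\om\bar x\bigr)-2xi\bar x\,D .
\end{align*}
The bracket is (\ref{Eq_Expand}) minus the same expression with the two arguments exchanged,
so it equals $2\fee$.
\end{proof}

\subsection{Inverting the reduction}

Given a lift of the $S^1_r$--action to $P$, the action $(x,p)\mapsto(xz,\bar zp)$ of $S^1_r$
on $\Hstar\times P$ is free. Its quotient is the manifold
$\mathcal H(\tilde M)=\Hstar\times_{S^1_r}P$.

\begin{thm}[Haydys]\label{Thm_Main}
Take data as in Section~\ref{Sec_Metric}, with $v>0$, and a lift of the $S^1_r$--action to
$P$ that commutes with $S^1_0$.
\begin{itemize}
\item[(a)] The tensors (\ref{Eq_G}) and (\ref{Eq_fee}) are the pull--backs of the metric and
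the symplectic forms of a \hK structure on $\mathcal H(\tilde M)$ if and only if the lift is
generated by $Y_1$ and
\begin{equation}\label{Eq_Main}
F_\xi=i\partial_1\bar\partial_1\tilde\rho-\tilde\om_1 .
\end{equation}
\item[(b)] In that case left multiplication by $\Hstar$ is a permuting action. In particular
it is transitive on the 2--sphere of complex structures. The function
$\rho=-\frac12(4v+w)|x|^2$ is a \hK potential.
\end{itemize}
Conversely, let $M$ be as in Section~\ref{Sec_Level}.
\begin{itemize}
\item[(c)] The set $M_0=M\setminus\mu^{-1}(0)$ is open and dense. The data induced on the
reduction $\tilde M$ satisfy the conditions in (a), and $f$ induces an
$\Hstar\times S^1_0$--equivariant isomorphism $\mathcal H(\tilde M)\to M_0$ of \hK manifolds.
\end{itemize}
\end{thm}

The condition that $Y_1$ generate the lift is a standing normalisation in
\cite[Remark~2.5]{Haydys}. Part (a) shows in addition that it is forced.

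\begin{proof}
(a) Equation (\ref{Eq_Main}) says that $D=0$. Suppose that $G$ and $\fee$ come from a \hK
structure. The generator of the circle action on $\Hstar\times P$ has first component $xi$
and is null for $G=|\Phi|^2$. By Lemma~\ref{Lem_Kernel} it equals $\chi$, so $Y_1$ generates
the lift. By Lemma~\ref{Lem_Derivative}, $0=d\fee=d(xi\bar x)\wedge D$. Contracting with $Z$
gives $2xi\bar x\,D=0$, so $D=0$.

Now suppose that $Y_1$ generates the lift and $D=0$. The two lemmas give
$\imath_\chi\fee=0$ and $d\fee=0$. Thus $\fee$ is the pull--back of a closed form $\om$ on
$\mathcal H(\tilde M)$. For each $(x,p)$ over a point $m\in\mathcal H(\tilde M)$, the map
$\Phi$ induces an isomorphism $T_m\mathcal H(\tilde M)\to E_p$ by Lemma~\ref{Lem_Kernel}.
This gives a Hermitian structure on $T_m\mathcal H(\tilde M)$ with imaginary part $\om_m$. By
(\ref{Eq_Determined}) it does not depend on the choice of $(x,p)$ and is smooth in $m$. Its
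metric $g$ pulls back to $G$, and it is \hK by Hitchin's lemma.

(b) From (\ref{Eq_Phi}) we read off $\Phi\circ(L_q)_*=q\Phi$ and
$\Phi(\alpha x,0)=\alpha\Phi Z$. These are the two conditions for a permuting action, the
dilations being generated by $Z$. The form $\Sigma$ descends to
$\imath_Zg+\imath_Z\om$, so Lemma~\ref{Lem_Derivative} says that $\imath_Zg=-d\rho$ and
$\om=\frac12\,d(\imath_Z\om)$. Since $\imath_Z\om_l=I_l^*\imath_Zg$, we get
$\om_l=-\frac12\,d(I_l^*d\rho)$.

(c) If $\mu$ vanished on a nonempty open set, the Killing field $K_0$ would vanish there,
and hence on all of $M$. So the open set $M_0$ is dense. The action $a\mapsto xa\bar x$ of
$\Hstar$ on $\Im\HH\setminus\{0\}$ is transitive, and the stabiliser of $-i$ is $S^1_r$.
Therefore $f$ induces an equivariant smooth bijection $\mathcal H(\tilde M)\to M_0$. By
(\ref{Eq_Split}) and (\ref{Eq_vY}), the bundle $E$ and its section $Y_0$ are the restrictions
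to $P$ of $TM$ and of the dilation field. Hence $f_*=(L_x)_*x^{-1}\Phi$ is onto, and the
bijection is a diffeomorphism. Equation (\ref{Eq_df}) reads $f^*(g+\om)=G+\fee$. So $G$ and
$\fee$ define the \hK structure of $M_0$, and (\ref{Eq_Main}) follows from (a).
\end{proof}

\begin{rem}
The circle $S^1_0$ preserves $G$ and $\fee$. Its momentum map on $\mathcal H(\tilde M)$ is
$\frac12\Im\Sigma(K_0)=-xi\bar x$. The level $-i$ is the image of $\{1\}\times P$, where
$\fee$ restricts to $\tilde\om$. Thus the reduction of $\mathcal H(\tilde M)$ is $\tilde M$,
and the two constructions are mutually inverse.
\end{rem}

\begin{rem}\label{Rem_General}
If $S^1_0$ does not act freely on the level set $P$, its stabilisers are still finite,
because $K_0$ has no zeros there. Then $\tilde M$ is an orbifold. All our computations take
place on the manifold $\Hstar\times P$, so the proof applies with $\ker\xi$ in place of
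$\pi^*T\tilde M$.
\end{rem}

\begin{rem}
The two lemmas use only that $\tilde g$ is nondegenerate and that $v$ has no zeros. Under
these assumptions the same construction gives a pseudo--\hK metric. Its signature is that of
$E$: four positive or four negative directions are added to those of $\tilde g$, according
to the sign of $v$. This agrees with \cite[Theorem~2]{ACM}.
\end{rem}

\section{Example}

Flat space explains the computation in Lemma~\ref{Lem_Derivative}. Let $\Hstar$ act on
$M=\HH^{n+1}$ by left multiplication and $S^1_0$ by right multiplication, so that $\tilde M$
is $T^*\mathbb{CP}^n$. Here $E=P\times\HH^{n+1}$ and $Y_0$ is the position vector $p$. Thus
\[
\nu=|p|^2,\qquad\sigma=\herm p{dp},\qquad\Phi=d(xp),\qquad\Sigma=\herm{xp}{d(xp)} .
\]
Every map $y$ into $\HH^{n+1}$ satisfies $d|y|^2=2\Re\herm y{dy}$ and
$d\herm y{dy}=2y^*\om$. For $y=p$ these are the identities (\ref{Eq_sigma}) with $D=0$, and
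for $y=xp$ they are the two assertions of Lemma~\ref{Lem_Derivative}. The proof of that lemma
shows that the second pair follows from the first by the Leibniz rule alone, whether or not
there is an ambient flat space.

\begin{thebibliography}{9}

\bibitem{ACM} D.~V. Alekseevsky, V. Cort\'es, T. Mohaupt,
\textit{Conification of K\"ahler and hyper-K\"ahler manifolds},
Comm. Math. Phys. \textbf{324} (2013), 637--655; arXiv:1205.2964.

\bibitem{CH} V. Cort\'es, K. Hasegawa,
\textit{The H/Q-correspondence and a generalization of the supergravity c-map},
arXiv:2207.09013.

\bibitem{DV} M. Dyckmanns, O. Vaughan,
\textit{The para-HK/QK correspondence}, arXiv:1601.05001.

\bibitem{Haydys} A. Haydys,
\textit{HyperK\"ahler and quaternionic K\"ahler manifolds with $S^1$-symmetries},
J. Geom. Phys. \textbf{58} (2008), 293--306; arXiv:0706.4473. Numbering refers to the arXiv
version.

\bibitem{Hitchin:87} N.~J. Hitchin,
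\textit{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem{Hitchin:13} N.~J. Hitchin,
\textit{On the hyperk\"ahler/quaternion K\"ahler correspondence},
Comm. Math. Phys. \textbf{324} (2013), 77--106; arXiv:1210.0424.

\bibitem{HKLR} N.~J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek,
\textit{Hyperk\"ahler metrics and supersymmetry},
Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{MS} O. Macia, A. Swann,
\textit{Twist geometry of the c-map},
Comm. Math. Phys. \textbf{336} (2015), 1329--1357; arXiv:1404.0785.

\bibitem{Swann} A. Swann,
\textit{HyperK\"ahler and quaternionic K\"ahler geometry},
Math. Ann. \textbf{289} (1991), 421--450.

\end{thebibliography}

\end{document}
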